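\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Banach spaces with Lindenstrauss property B]{On the geometry of Banach spaces with Lindenstrauss property B}
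\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space $Y$ has Lindenstrauss property B if every operator with values in $Y$ can be approximated by norm attaining ones. We prove a structure theorem for these spaces: at a dense set of points of the unit sphere, the identity of $Y$ is the sum of an operator which factors through some $\ell_\infty(\Gamma)$ and an operator whose values are directions of segments of the sphere. If $Y$ does not contain $\ell_\infty$, in particular if it is separable, it follows that the sphere has flat pieces of finite codimension near every point and that the norm is generically Fr\'echet differentiable. We also determine all the $C(K)$ spaces and all the uniform algebras with property B. For instance, $C(K)$ has property B if and only if $K$ has a dense open extremally disconnected subset, which settles a question going back to Johnson and Wolfe. Property B fails for the disc algebra, $H^\infty$, $\ell_\infty/c_0$, $\LL(\ell_2)$, all separable spaces with the Daugavet property, and all infinite-dimensional locally asymptotically midpoint uniformly convex spaces.
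\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

All Banach spaces in this paper are over $\K=\R$ or $\K=\C$. An operator $T\in\LL(X,Y)$ is \emph{norm attaining} if $\|Tx\|=\|T\|$ for some unit vector $x$. The remaining notation is collected in subsection~\ref{subsec:notation}. There are three usual ways of asking that a range space $Y$ satisfy a Bishop--Phelps theorem for a whole class of domain spaces.

\begin{definition}\label{def:ranges}
Let $Y$ be a Banach space.
\begin{enumerate}
\item[(a)] \cite{Lin} $Y$ has \emph{property B} if the norm attaining operators are dense in $\LL(X,Y)$ for every Banach space $X$.
\item[(b)] \cite{AAGM,ACKLM} $Y$ is a \emph{universal BPB range space} if for every Banach space $X$ and every $\eps>0$ there is $\eta>0$ with the following property. If $T\in\LL(X,Y)$ and $x_0\in X$ have norm one and $\|Tx_0\|>1-\eta$, then there are $S\in\LL(X,Y)$ and $x\in X$, both of norm one, with $\|Sx\|=1$, $\|S-T\|<\eps$ and $\|x-x_0\|<\eps$.
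\item[(c)] \cite{DKKLM} $Y$ is a \emph{universal pointwise BPB range space} if the condition in (b) holds, with $x=x_0$, for every uniformly smooth $X$.
\end{enumerate}
\end{definition}

Here BPB stands for Bishop--Phelps--Bollob\'as. Our starting point is the study of (c) by Dantas, Kadets, Kim, Lee and Mart\'{\i}n \cite{DKKLM}. All $C(K)$ spaces and all uniform algebras satisfy (c) (see \cite{DKL} and \cite[Corollary 4.3]{DKKLM}), whereas a uniformly convex and uniformly smooth space of dimension at least two never does \cite[Theorem 4.4]{DKKLM}. Behind these results lies a question which has been present since Lindenstrauss introduced property B in 1963: what does the unit ball of a universal range space look like?

For domain spaces there are general answers. Suppose that $X$ is separable and that the norm attaining operators are dense in $\LL(X,Y)$ for every $Y$. Then $B_X$ is the closed convex hull of its strongly exposed points \cite[Theorem 2]{Lin}, and the norm of $X^*$ is Fr\'echet differentiable on a dense set \cite{JMR}.

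What is known about property B consists mostly of sufficient conditions and of counterexamples. Property B follows from property $\beta$ \cite{Lin} and from property quasi-$\beta$ \cite{AAP}, and every Banach space can be renormed to have it \cite{Par}. It fails for strictly convex spaces containing $c_0$ \cite{Lin}, for $C[0,1]$ \cite{Sch}, for $\ell_p$ with $1<p<\infty$ \cite{Gow}, and for the infinite-dimensional spaces which are uniformly convex \cite{Agu}, strictly convex \cite{AcoSC} or of the form $L_1(\mu)$ \cite{AcoL1}. Fovelle \cite{Fov} recently added the locally asymptotically midpoint uniformly convex spaces which contain suitable sequences, and asked whether the last assumption is needed. The surveys \cite{AcoSurvey,Mar} give more background.

The question of which $C(K)$ spaces have property B goes back to Johnson and Wolfe \cite{JW,JW2}. It is classical that a dense set of isolated points is sufficient, and the first counterexamples are those of \cite{JW2,Sch}. Very recently, Amrutam, Dey, Liu and Monika \cite{ADLM} proved that $C(K)$ is a universal BPB range space whenever $K$ is extremally disconnected. For general uniform algebras, the approximation is known for Asplund operators \cite{CGK}.

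We give here a necessary condition for property B which applies to every Banach space, and which is also sufficient for $C(K)$ spaces and for uniform algebras. The following terminology will be convenient.

\begin{definition}
Let $Z$ be a closed subspace of $Y$ and let $y\in S_Y$. We say that $S_Y$ is \emph{flat at $y$ along $Z$} if $y+rB_Z\subset S_Y$ for some $r>0$.
\end{definition}

The paper is organized as follows. Section~\ref{sec:general} contains the general result (Theorem~\ref{thm:main}): if $Y$ has property B, then for a dense set of points $y\in S_Y$ there are $r>0$ and an operator $V$ on $Y$, factoring through some $\ell_\infty(\Gamma)$, such that
\[
y+r(\Id-V)(B_Y)\subset S_Y .
\]
In section~\ref{sec:flat} we deduce that, if $Y$ does not contain $\ell_\infty$, then $S_Y$ is flat along subspaces of \emph{finite codimension} at a dense set of points (Theorem~\ref{thm:flat}). The norm of $Y$ is then Fr\'echet differentiable on a dense $G_\delta$ set, which is the counterpart for range spaces of the results on domain spaces quoted above. We also answer two questions of \cite{Fov} and give further examples. In section~\ref{sec:algebras} we prove that a uniform algebra has property B if and only if it contains $C_0(D)$ for some dense open extremally disconnected subset $D$ of its Shilov boundary, and that it is then a universal BPB range space (Theorem~\ref{thm:algebras}). Real and complex $C_0(L)$ spaces are covered too. The failure of property B for all the spaces listed above is a special case of these theorems. Section~\ref{sec:pointwise} returns to universal pointwise BPB range spaces, and the last section lists some problems.

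We do not claim that our condition is sufficient in general. It is also void in finite dimension, so we prove nothing about property B for finite-dimensional spaces.

\subsection{Notation and terminology}\label{subsection}\label{subsec:notation}
We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. The space of bounded linear operators is $\LL(X,Y)$, and $\LL(Y)=\LL(Y,Y)$. ``$Y$ contains $E$'' means that $Y$ has a subspace isomorphic to $E$. An operator $V\in\LL(Y)$ \emph{factors through $\ell_\infty(\Gamma)$} if $V=V_2V_1$ with $V_1\in\LL(Y,\ell_\infty(\Gamma))$ and $V_2\in\LL(\ell_\infty(\Gamma),Y)$.

A Hausdorff space is \emph{extremally disconnected} if the closure of every open set is open or, equivalently, if disjoint open sets have disjoint closures. This property passes to open subsets, and a space has it as soon as it is covered by open sets which have it. A locally compact extremally disconnected space has a base of compact open sets. If $D$ is an open subset of a locally compact Hausdorff space $L$, we regard $C_0(D)$ as a subspace of $C_0(L)$, extending functions by zero. The indicator of a set $E$ is $\one_E$.

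We will use three classical facts, valid for both scalar fields.
\begin{enumerate}
\item[(F1)] The spaces $\ell_\infty(\Gamma)$ and, more generally, $C(F)$ with $F$ compact and extremally disconnected are \emph{$1$-injective}: an operator into such a space extends, with the same norm, to any space containing its domain as a subspace (Goodner, Nachbin, Hasumi; see \cite[\S 11]{Lac}).
\item[(F2)] Weakly compact operators on $\ell_\infty(\Gamma)$ send weakly convergent sequences to norm convergent ones (the Dunford--Pettis property; see \cite[Chapter VI]{DU}).
\item[(F3)] If $Y$ does not contain $\ell_\infty$, every operator from $\ell_\infty(\Gamma)$ into $Y$ is weakly compact (Rosenthal \cite{Ros}; see also \cite[Chapter VI]{DU}).
\end{enumerate}

\section{A necessary condition for property B}\label{sec:general}

The following theorem is the source of all our results on property B.

\begin{theorem}\label{thm:main}
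Let $Y$ be a Banach space with property B, let $y_0\in S_Y$ and let $\eps>0$. Then there are $y\in S_Y$ with $\|y-y_0\|<\eps$, a number $r>0$, and an operator $V\in\LL(Y)$ which factors through some $\ell_\infty(\Gamma)$, such that
\begin{equation}\label{eq:main}
\|y+r(h-Vh)\|=1\qquad (h\in B_Y).
\end{equation}
\end{theorem}

We first isolate the way in which property B is used. A norm-one operator which attains its norm at the midpoint of a segment of the sphere sends that segment into the sphere. This observation is due to Lindenstrauss \cite{Lin}, and it also underlies \cite{AcoSC,Agu,Fov,Gow}.

\begin{lemma}\label{lem:transfer}
Let $Y$ have property B, let $y_0\in S_Y$ and let $0<\eps<1$. For every Banach space $W$ and every $R\in\LL(W,Y)$, there are $y\in S_Y$, $w\in B_W$, $c>0$ and $\widetilde R\in\LL(W,Y)$ such that $\|y-y_0\|<\eps$, $\|\widetilde R-R\|<\eps$, and
\[
\|y+c\widetilde Rw'\|\leq1\qquad\text{whenever } w'\in W \text{ and } \|w+w'\|\leq 1.
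\]
\end{lemma}

\begin{proof}
Put $\beta=\eps/7$ and $\alpha=\beta/(\|R\|+\eps)$. On $X=\K\oplus_\infty W$ define $T(\lambda,w)=\lambda y_0+\alpha Rw$. Choose $S\in\LL(X,Y)$ with $\|S-T\|<\alpha\eps$ which attains its norm at some $x=(\lambda,w)\in S_X$. Multiplying $x$ by a scalar of modulus one, we may assume that $0\leq\lambda\leq1$. We have
\begin{equation}\label{eq:location}
\|Sx-\lambda y_0\|\leq\beta\qquad\text{and}\qquad \|Sx\|\geq1-\beta,
\end{equation}
the second inequality because $\|Sx\|\geq\|S(1,0)\|$. Hence $\lambda\geq1-2\beta$ and $\|Sx-y_0\|\leq3\beta$, so $y=Sx/\|Sx\|$ satisfies $\|y-y_0\|\leq6\beta<\eps$.

Define $\widetilde Rw'=\alpha^{-1}S(0,w')$ and $c=\alpha/\|S\|$. Then $\|\widetilde R-R\|<\eps$. If $\|w+w'\|\leq1$, the vector $y+c\widetilde Rw'=S(\lambda,w+w')/\|S\|$ belongs to $B_Y$.
\end{proof}

The main point is the choice of $W$ and $R$. As in \cite{AcoSC}, the norm combines a supremum and a sum, but here the space is built from $Y$ and from an embedding of $Y$ into $\ell_\infty(\Gamma)$.

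\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\leq1/2$. Regard $Y$ isometrically as a subspace of $E=\ell_\infty(\Gamma)$, with $\Gamma=B_{Y^*}$. Let $W$ be the space $c_0(E)\times\ell_1(Y)$ with the norm
\[
\bigl\|\bigl((z_k),(v_k)\bigr)\bigr\|=\max\Bigl\{\sup_{k\geq1}\|z_k\|,\ \sum_{k=1}^\infty\|v_k-2^{-k}z_k\|\Bigr\}.
\]
Since $\sum_k2^{-k}\|z_k\|\leq\sup_k\|z_k\|$, this norm is equivalent to the usual norm of the product. So $W$ is complete and the operator
\[
R\colon W\longrightarrow Y,\qquad R\bigl((z_k),(v_k)\bigr)=\sum_{k=1}^\infty v_k,
\]
is bounded. Let $I_k\colon E\longrightarrow W$ and $J_k\colon Y\longrightarrow W$ be the embeddings onto the coordinates $z_k$ and $v_k$, respectively. Both are isometric, and $RJ_k=\Id_Y$.

Take $y$, $w=((z_k),(v_k))$, $c$ and $\widetilde R$ from Lemma~\ref{lem:transfer}, and fix $k$ with $\|z_k\|\leq1/2$. Let $u\in Y$ with $\|u\|\leq1/2$. If we add $I_ku+2^{-k}J_ku$ to $w$, the sum in the definition of the norm does not change and the supremum remains at most one. Therefore
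\begin{equation}\label{eq:flatu}
\bigl\|y+c\bigl(\widetilde RI_ku+2^{-k}\widetilde RJ_ku\bigr)\bigr\|\leq1\qquad(u\in Y,\ \|u\|\leq1/2).
\end{equation}
The operator $U=\widetilde RJ_k\in\LL(Y)$ satisfies $\|U-\Id\|=\|(\widetilde R-R)J_k\|<1/2$, so it is invertible and $\|U^{-1}\|\leq2$. Define
\[
Vh=-2^k\,\widetilde RI_k\,(U^{-1}h)\qquad(h\in Y).
\]
As $\widetilde RI_k$ is defined on the whole of $E$, the operator $V$ factors through $\ell_\infty(\Gamma)$. For $h\in B_Y$, inequality \eqref{eq:flatu} with $u=\frac14U^{-1}h$ reads
\[
\|y+r(h-Vh)\|\leq1,\qquad\text{where } r=2^{-k-2}c.
\]
The same holds for $-h$. Since $\|y\|=1$, both inequalities are equalities.
\end{proof}

\section{Flat pieces of the unit sphere}\label{sec:flat}

We now turn Theorem~\ref{thm:main} into a statement about the shape of the sphere.

\begin{theorem}\label{thm:flat}
Let $Y$ be a Banach space with property B.
\begin{enumerate}
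\item[(a)] If $Y$ does not contain $\ell_\infty$, then the points at which $S_Y$ is flat along some subspace of finite codimension are dense in $S_Y$.
\item[(b)] If $Y$ is infinite-dimensional, then the points at which $S_Y$ is flat along some infinite-dimensional subspace are dense in $S_Y$.
\end{enumerate}
\end{theorem}

We need the following standard consequence of (F2) and (F3).

\begin{lemma}\label{lem:square}
If $Y$ does not contain $\ell_\infty$ and $V\in\LL(Y)$ factors through $\ell_\infty(\Gamma)$, then $V^2$ is compact.
\end{lemma}

\begin{proof}
Write $V=V_2V_1$ as in the definition. By (F3), $V_2$ is weakly compact. So every bounded sequence in $Y$ has a subsequence $(h_n)$ such that $(Vh_n)$ converges weakly. Then $(V_1Vh_n)$ converges weakly, and $V^2h_n=V_2(V_1Vh_n)$ converges in norm by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Fix $y_0\in S_Y$ and $0<\eps<1$.

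(a). Take $y$, $r$ and $V$ from Theorem~\ref{thm:main} and put $Z=(\Id-V)(Y)$. This subspace contains the range of $\Id-V^2=(\Id-V)(\Id+V)$, which is closed and of finite codimension by Lemma~\ref{lem:square}. Hence $Z$ is closed and of finite codimension. By the open mapping theorem, $(\Id-V)(B_Y)\supset r'B_Z$ for some $r'>0$. Now \eqref{eq:main} gives $y+rr'B_Z\subset S_Y$.

(b). By (a), we may suppose that $Y$ contains $\ell_\infty$, so there is an isomorphic embedding $R\colon c_0\longrightarrow Y$. Apply Lemma~\ref{lem:transfer} with $W=c_0$, decreasing $\eps$ so that $\widetilde R$ is an isomorphic embedding too. Choose $N$ with $|w(n)|\leq1/2$ for $n>N$, and let $H\subset c_0$ be the subspace of sequences whose first $N$ terms vanish. Then $\|w\pm w'\|\leq1$ for $w'\in\frac12B_H$, so $S_Y$ is flat at $y$ along $\widetilde R(H)$.
\end{proof}

The first consequence is about differentiability.

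\begin{corollary}\label{cor:frechet}
Let $Y$ be a Banach space with property B which does not contain $\ell_\infty$. Then the norm of $Y$ is Fr\'echet differentiable on a dense $G_\delta$ subset of $Y$, and $B_{Y^*}$ is the $w^*$-closed convex hull of its $w^*$-strongly exposed points.
\end{corollary}

\begin{proof}
For $v\in Y$ and $\delta>0$, let $\Sigma(v,\delta)=\{f\in B_{Y^*}\colon\re f(v)>\|v\|-\delta\}$. The sets
\[
G_m=\{v\in Y\colon\diam\Sigma(v,\delta)<1/m\text{ for some }\delta>0\}\qquad(m\in\N)
\]
are open and invariant under multiplication by positive numbers. By \v{S}mulyan's criterion \cite[Theorem I.1.4]{DGZ}, their intersection is the set of points of Fr\'echet differentiability of the norm, and the derivatives at these points are $w^*$-strongly exposed points of $B_{Y^*}$. By the theorems of Baire and Hahn--Banach, it is enough to see that each $G_m$ is dense. In view of Theorem~\ref{thm:flat}(a), we only have to show that $y\in\overline{G_m}$ whenever $y+rB_Z\subset S_Y$ with $r>0$ and $Z$ of finite codimension.

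For such a point $y$ we have
\begin{equation}\label{eq:annihilator}
\re f(y)+r\dist(f,Z^\perp)=\re f(y)+r\|f|_Z\|\leq1\qquad(f\in B_{Y^*}).
\end{equation}
Thus $C=\{f\in B_{Y^*}\colon f(y)=1\}$ is a compact convex subset of the finite-dimensional space $Z^\perp$, and it has an exposed point $f_0$. That is, there is $h\in Y$ with $\re f(h)<\re f_0(h)$ for all $f\in C\setminus\{f_0\}$. Pick any $f_n\in\Sigma(y+h/n,n^{-2})$. Then
\[
\re f_n(y)+\tfrac1n\re f_n(h)>1+\tfrac1n\re f_0(h)-\tfrac1{n^2},
\]
so $\re f_n(y)\to1$ and $\re f_n(h)>\re f_0(h)-1/n$. By \eqref{eq:annihilator}, the sequence $(f_n)$ is relatively norm compact. Each norm cluster point $f$ belongs to $C$ and satisfies $\re f(h)\geq\re f_0(h)$, so $f_n\to f_0$. It follows that $\diam\Sigma(y+h/n,n^{-2})\to0$, and hence $y+h/n\in G_m$ for large $n$.
\end{proof}

The assumption on $\ell_\infty$ cannot be removed from this corollary, nor therefore from Theorem~\ref{thm:flat}(a). Indeed, $L_\infty[0,1]$ has property B by \cite{ADLM}, and its norm is nowhere Fr\'echet differentiable.

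Recall from \cite{Fov} that $Y$ is \emph{locally asymptotically midpoint uniformly convex} (\emph{locally AMUC}) if for every $y\in S_Y$ and every $t>0$ there is a closed subspace $E$ of finite codimension with
\[
\inf_{z\in S_E}\max\{\|y+tz\|,\|y-tz\|\}>1.
\]

\begin{corollary}\label{cor:list}
The following infinite-dimensional Banach spaces fail property B:
\begin{enumerate}
\item[(a)] all locally AMUC spaces;
\item[(b)] the $\ell_1$-sum of any sequence of non-zero separable spaces;
\item[(c)] all spaces with the Daugavet property which do not contain $\ell_\infty$;
\item[(d)] all separable K\"othe function spaces on atomless $\sigma$-finite measure spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
(a). If $y+rB_Z\subset S_Y$ with $Z$ infinite-dimensional, then every subspace of finite codimension meets $S_Z$, so the definition fails for $y$ and $t=r$. Now use Theorem~\ref{thm:flat}(b).

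(b). If $y=(y_n)$ and $h$ is a unit vector of the $n$-th summand, then
\[
\|y+th\|+\|y-th\|-2\|y\|\geq2t-2\|y_n\|\qquad(t>0).
\]
As $\|y_n\|\to0$, the norm is nowhere Fr\'echet differentiable, and Corollary~\ref{cor:frechet} applies.

(c). In a space with the Daugavet property, all $w^*$-slices of the dual ball have diameter two \cite{KSSW}, so Corollary~\ref{cor:frechet} applies again.

(d). Such a space $Y$ is order continuous, and its functionals are given by integration against functions \cite[\S\S 1.a, 1.b]{LT}. Suppose that $y+rB_Z\subset S_Y$ with $Z$ of finite codimension. Take a function $g\geq0$ of norm one in $Y^*$ with $\int g|y|\,d\mu=1$. For $h\in rB_Z$ we have
\[
\int g\,\bigl(|y+h|+|y-h|-2|y|\bigr)\,d\mu\leq0,
\]
and the integrand is non-negative. So $2|h|\leq|y+h|+|y-h|=2|y|$ almost everywhere on $\{g>0\}$. Choose $E\subset\{gy\neq0\}$ of positive measure with $\|y\one_E\|<r$. The elements of $Y$ supported in $E$ form an infinite-dimensional space, so one of them, $h$, belongs to $Z$ and has norm $r$. But $|h|\leq|y|\one_E$, a contradiction. We conclude by Theorem~\ref{thm:flat}(a).
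\end{proof}

Items (a) and (b) solve Problems 1 and 2 of \cite{Fov}, and Theorem~\ref{thm:flat}(b) contains Acosta's theorem on strictly convex spaces \cite{AcoSC}. Theorem~\ref{thm:main} can also be applied directly, which is useful for spaces containing $\ell_\infty$.

\begin{example}
{\slshape Let $X\neq\{0\}$, let $E$ be infinite-dimensional and uniformly convex, and let $Y$ be a closed subspace of $\LL(X,E)$ which contains the rank-one operators. Then $Y$ fails property B. In particular, $\LL(\ell_2)$ and the space of compact operators on $\ell_2$ fail property B.}
\end{example}

\begin{proof}
Otherwise, take $y$, $r$ and $V$ from Theorem~\ref{thm:main}. We have $\|y(x)\pm r(h-Vh)(x)\|\leq1$ for all $x\in S_X$ and $h\in B_Y$. Fix $x\in S_X$ with $\|y(x)\|$ so close to one that uniform convexity gives $\|(h-Vh)(x)\|\leq1/2$ for all $h\in B_Y$. Take $x^*\in S_{X^*}$ with $x^*(x)=1$ and define $Q\in\LL(E)$ by $Qe=[V(x^*\otimes e)](x)$. Then $\|\Id-Q\|\leq1/2$, so $Q$ is invertible. On the other hand, $Q$ factors through $\ell_\infty(\Gamma)$ and $E$ is reflexive, so $Q^2$ is compact by Lemma~\ref{lem:square}. This is impossible in infinite dimension.
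\end{proof}

\section{Spaces of continuous functions and uniform algebras}\label{sec:algebras}

In this section $L$ is a non-empty locally compact Hausdorff space and $A$ is a closed subalgebra of the real or complex space $C_0(L)$. We assume that no proper closed subset of $L$ is norming for $A$. This covers $A=C_0(L)$, and it covers every uniform algebra once it is restricted to its Shilov boundary. Taking powers, we can write the assumption as follows:
\begin{equation}\label{eq:peak}
\begin{gathered}
\text{for every non-empty open $O\subset L$ and every $\delta\in(0,1)$, there is $h\in S_A$}\\
\text{which takes the value $1$ and satisfies $|h|<\delta$ on $L\setminus O$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:algebras}
The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $A$ has property B;
\item[(ii)] $A$ is a universal BPB range space;
\item[(iii)] there is a dense open extremally disconnected set $D\subset L$ such that $C_0(D)\subset A$.
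\end{enumerate}
In particular, for a compact Hausdorff space $K$, the real or complex space $C(K)$ has property B if and only if $K$ has a dense open extremally disconnected subset.
\end{theorem}

The proof uses two lemmas. The first one is a local and approximate form of Amir's theorem that $K$ has a dense open extremally disconnected subset whenever $C(K)$ is injective \cite{Ami}. Its conclusion about $A$ is in the spirit of Kislyakov's theorem that proper uniform algebras are uncomplemented \cite{Kis}. We do not use either result.

\begin{lemma}\label{lem:local}
Let $\gamma=1/15$. Suppose that $P\in\LL(\ell_\infty(L),A)$ and that $U\subset L$ is a non-empty open set with
\begin{equation}\label{eq:almostproj}
|Ph(s)-h(s)|\leq\gamma\qquad(h\in B_A,\ s\in U).
\end{equation}
Then $U$ contains a non-empty compact open extremally disconnected set $F$ with $C(F)\subset A$.
\end{lemma}

\begin{proof}
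Let $M=\max\{1,\|P\|\}$. For $s\in L$ and $E\subset L$, put
\[
m_s(E)=\sup\bigl\{|Pg(s)|\colon g\in\ell_\infty(L),\ |g|\leq\one_E\bigr\}\leq M.
\]
Each $m_s$ is finitely additive, because functions with disjoint supports can be multiplied independently by scalars of modulus one. For a non-empty open set $O\subset U$, let $\nu(O)=\sup_{s\in O}m_s(O)$. Fix such a set $O$ for which $\nu(O)$ exceeds the infimum of $\nu$ by less than $\gamma$. If $O'\subset O$ is non-empty and open, then $\nu(O')>\nu(O)-\gamma$, so some $a\in O'$ satisfies $m_a(O')>\nu(O)-\gamma\geq m_a(O)-\gamma$. In other words,
\begin{equation}\label{eq:concentration}
\text{every non-empty open $O'\subset O$ has a point $a$ with $m_a(O\setminus O')<\gamma$.}
\end{equation}
Take $h$ from \eqref{eq:peak} for the set $O$ and $\delta=\gamma/M$. Then $G=\{s\in L\colon|h(s)-1|<\gamma/M\}$ is a non-empty open subset of $O$.

We claim that \emph{if $g\in\ell_\infty(L)$ satisfies $|g|\leq\one_O$ and is continuous at a point $s\in G$, then}
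\begin{equation}\label{eq:claim}
|Pg(s)-g(s)|\leq6\gamma=2/5.
\end{equation}
Let $O'\subset G$ be an open neighborhood of $s$ on which $|g-g(s)|<\gamma/M$, and take $a\in O'$ from \eqref{eq:concentration}. The modulus of $g-g(s)h$ is at most $2\gamma/M$ on $O'\cup(L\setminus O)$, and at most $2$ on $O\setminus O'$. Hence
\[
|Pg(a)-g(s)Ph(a)|\leq\frac{2\gamma}{M}\,M+2m_a(O\setminus O')\leq4\gamma.
\]
Moreover, $|Ph(a)-1|\leq2\gamma$ by \eqref{eq:almostproj} and the definition of $G$. So $|Pg(a)-g(s)|\leq6\gamma$. The neighborhood $O'$ can be taken arbitrarily small and $Pg$ is continuous, which proves the claim.

Let $O_1$ and $O_2$ be disjoint open subsets of $G$. The function $g=\one_{O_1}$ is continuous at every point of $O_1\cup O_2$. By \eqref{eq:claim}, $|Pg-1|\leq2/5$ on $O_1$ and $|Pg|\leq2/5$ on $O_2$. As $Pg$ is continuous, $O_1$ and $O_2$ have disjoint closures. Thus $G$ is extremally disconnected.

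Choose a non-empty compact open set $F_0\subset G$. By \eqref{eq:claim}, the operator $Q\in\LL(C(F_0))$ given by $Qg=(Pg)|_{F_0}$ satisfies $\|Q-\Id\|\leq2/5$, so it is invertible. Then $\Lambda=PQ^{-1}\colon C(F_0)\longrightarrow A$ is bounded and $(\Lambda g)|_{F_0}=g$ for every $g\in C(F_0)$. By \eqref{eq:peak}, there is $f\in S_A$ with $|f|<1/4$ outside $F_0$. Let $F$ be a non-empty compact open subset of $\{|f|>1/2\}\subset F_0$. For $g\in C(F)$ and $n\in\N$, the function $g/f^n\in C(F)\subset C(F_0)$ has norm at most $2^n\|g\|$. The function
\[
g_n=f^n\,\Lambda(g/f^n)\in A
\]
coincides with $g$ on $F_0$, and $|g_n|\leq2^{-n}\|\Lambda\|\|g\|$ outside $F_0$. Therefore $g_n\to g$ uniformly on $L$, and $g\in A$.
\end{proof}

The second lemma is the theorem of Amrutam, Dey, Liu and Monika \cite{ADLM}, who obtain it with the optimal constants. For completeness we give a short proof with worse constants. It combines their extension argument on an $\ell_1$-sum with Ekeland's variational principle.

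\begin{lemma}[\cite{ADLM}]\label{lem:injective}
Let $F$ be compact and extremally disconnected and let $0<\delta<1$. Suppose that $T\in\LL(X,C(F))$ and $x_0\in S_X$ satisfy $\|T\|\leq1$ and $\|Tx_0\|>1-\delta^2$. Then there are $S\in\LL(X,C(F))$ and $x\in S_X$ with
\[
\|S\|=\|Sx\|=1,\qquad\|x-x_0\|<\delta,\qquad\|S-T\|<3\delta.
\]
\end{lemma}

\begin{proof}
Ekeland's principle \cite{Eke}, applied to $z\longmapsto\|Tz\|$ on $S_X$, gives $x\in S_X$ such that the number $a=\|Tx\|$ satisfies
\[
a\geq\|Tx_0\|+\delta\|x-x_0\|\qquad\text{and}\qquad\|Tz\|\leq a+\delta\|z-x\|\quad(z\in S_X).
\]
In particular, $1-\delta^2<a\leq1$ and $\|x-x_0\|<\delta$. Let $z\in S_X$ and let $\lambda=|\lambda|\omega$ be a scalar, with $|\omega|=1$. Since $\bigl||\lambda|-1\bigr|\leq\|z-\lambda x\|$, we have $\|\overline\omega z-x\|\leq2\|z-\lambda x\|$. If $q\colon X\longrightarrow X/\K x$ is the quotient map, it follows that
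\[
\|Tz\|\leq a\|z\|+2\delta\|qz\|\qquad(z\in X).
\]
So $(az,2\delta qz)\longmapsto Tz$ is a contraction on a subspace of $X\oplus_1(X/\K x)$. Extending it by (F1), we get contractions $S$ on $X$ and $R$ on $X/\K x$ with $T=aS+2\delta Rq$. Then $Sx=Tx/a$ has norm one, and $\|S-T\|\leq(1-a)+2\delta<3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
The implication (ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii). Let $O_0\subset L$ be non-empty and open. By \eqref{eq:peak}, there is $y_0\in S_A$ with $|y_0|<1/4$ outside $O_0$. Take $y$, $r$ and $V=V_2V_1$ from Theorem~\ref{thm:main} with $\eps=1/4$, so that $|y|<1/2$ outside $O_0$. Applying \eqref{eq:main} to the multiples of $h$ by scalars of modulus one, we get
\[
|y(s)|+r\,|h(s)-Vh(s)|\leq1\qquad(h\in B_A,\ s\in L).
\]
By (F1), $V_1$ extends from $A$ to $\ell_\infty(L)$, so $V$ extends to some $P\in\LL(\ell_\infty(L),A)$. The set
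\[
U=\bigl\{s\in L\colon|y(s)|>1-\min\{1/2,r/15\}\bigr\}
\]
is non-empty, open and contained in $O_0$, and \eqref{eq:almostproj} holds on it.

Let $\mathcal F$ be the family of all compact open extremally disconnected sets $F\subset L$ with $C(F)\subset A$. By Lemma~\ref{lem:local}, $O_0$ contains a non-empty member of $\mathcal F$. As $O_0$ was arbitrary, the union $D$ of $\mathcal F$ is dense. It is also open and extremally disconnected. Every compact subset of $D$ is covered by finitely many members of $\mathcal F$, which can be taken disjoint. So $A$ contains every continuous function with compact support in $D$, and hence it contains $C_0(D)$.

(iii)$\Rightarrow$(ii). Given $0<\eps<1$, put $\delta=\eps/3$. Let $T\in\LL(X,A)$ and $x_0\in X$ have norm one and satisfy $\|Tx_0\|>1-\delta^2$. Since $D$ is dense, there is a compact open set $F\subset D$ with $\|(Tx_0)\one_F\|>1-\delta^2$. As $C(F)\subset A$, we have $A=C(F)\oplus_\infty A_0$, where $A_0=\{h\in A\colon h|_F=0\}$. Write $T=(T_1,T_2)$ accordingly, and apply Lemma~\ref{lem:injective} to $T_1$ to get $S_1$ and $x$. Then $S=(S_1,T_2)$ satisfies $\|S\|=\|Sx\|=1$ and $\|S-T\|<\eps$, and $\|x-x_0\|<\eps$.
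\end{proof}

Observe that the proof of (i)$\Rightarrow$(iii) only uses the conclusion of Theorem~\ref{thm:main}. For these algebras, that conclusion is therefore equivalent to property B.

\begin{corollary}\label{cor:algebras}
\mbox{}
\begin{enumerate}
\item[(a)] If $A$ does not contain $\ell_\infty$, then $A$ has property B if and only if the isolated points of $L$ are dense. This applies to $C(K)$ for every compact metric space $K$.
\item[(b)] A uniform algebra of dimension greater than one whose only idempotents are $0$ and $1$ fails property B. In particular, the disc algebra, the ball and polydisc algebras, and $H^\infty$ fail property B.
\item[(c)] The space $\ell_\infty/c_0$ fails property B.
\end{enumerate}
\end{corollary}

\begin{proof}
(a). Suppose that (iii) holds and let $F\subset D$ be compact and open. The identity of $C(F)$ factors through $\ell_\infty(F)$ by (F1), so it is compact by Lemma~\ref{lem:square}. Hence $F$ is finite, and all the points of $D$ are isolated. Conversely, \eqref{eq:peak} shows that $\one_{\{s\}}\in A$ for every isolated point $s$. So, if the set of isolated points is dense, it satisfies (iii).

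(b). Suppose that (iii) holds and let $F\subset D$ be non-empty, compact and open. Then $\one_F\in A$, so $F=L$. Since these sets $F$ form a base of $D$, the space $L$ is a single point.

(c). We have $\ell_\infty/c_0=C(\beta\N\setminus\N)$. Every non-empty compact open subset of $\beta\N\setminus\N$ is homeomorphic to $\beta\N\setminus\N$, which is not extremally disconnected.
\end{proof}

All the spaces in (b) and (c) are universal pointwise BPB range spaces by \cite[Corollary 4.3]{DKKLM}. Thus, for these spaces, the pointwise approximation holds for every uniformly smooth domain, while even the density of norm attaining operators fails for a suitable domain.

\section{Flat pieces in the pointwise case}\label{sec:pointwise}

By the last remark, Theorem~\ref{thm:flat}(a) does not extend to all universal pointwise BPB range spaces, as the example of $C[0,1]$ shows. It does extend to the superreflexive ones, even with codimension one. The following result strengthens \cite[Theorem 4.4]{DKKLM}, and it is proved by modifying the renorming used there.

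\begin{theorem}\label{thm:pointwise}
Let $Y$ be a universal pointwise BPB range space of dimension greater than one.
\begin{enumerate}
\item[(a)] The points at which $S_Y$ is flat along some non-zero subspace are dense in $S_Y$. In particular, $Y$ is not strictly convex.
\item[(b)] If $Y$ is superreflexive, the points at which $S_Y$ is flat along some hyperplane are dense in $S_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $y_0\in S_Y$ and $0<\eps<1$, and put $\beta=\eps/7$. Let $W$ be a closed subspace of $Y$ not containing $y_0$, of dimension one in case (a) and of codimension one in case (b). By Enflo's theorem (see \cite[Chapter IV]{DGZ}), we can give $W$ an equivalent uniformly smooth norm. We scale it so that the inclusion of $W$ into $Y$ has norm less than $\beta$. The space $X=\K\oplus_2W$ is uniformly smooth. Let $\mathcal U\subset\LL(X,Y)$ be the set of the isomorphic embeddings (the surjective ones in case (b)) whose distance to the operator $(\lambda,w)\longmapsto\lambda y_0$ is less than $\beta$. This set is open and contains $(\lambda,w)\longmapsto\lambda y_0+w$. Norm attaining operators on a reflexive space are dense \cite{Lin}, so some $T\in\mathcal U$ attains its norm at a point $x=(\lambda,w)\in S_X$ with $\lambda\geq0$.

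Take $x^*\in S_{X^*}$ with $x^*(x)=1$ and let $H=\ker x^*$. For $n\geq2$, let $X_n$ be $X$ with the norm whose unit ball is $B_X+\frac1nB_H$. The dual norm is $\|f\|+\frac1n\|f|_H\|$. So $x^*$ has norm one on $X_n$, and $x+\frac1nB_H\subset S_{X_n}$. Moreover, the dual norm is the sum of $\frac34\|\cdot\|$ and a smaller norm. By \cite[Lemma 4.7]{DKKLM}, the moduli of convexity then satisfy $\delta_{X_n^*}(t)\geq\delta_{X^*}(t/4)$ for $0<t<1$. Hence the $\ell_2$-sum of the spaces $X_n$ is uniformly smooth. The number $\eta$ of Definition~\ref{def:ranges}(c) for a domain space also works for its one-complemented subspaces \cite[Proposition 2.1]{DKKLM}, so it can be chosen independently of $n$ for the pairs $(X_n,Y)$.

The norm $c_n$ of $T$ on $X_n$ satisfies $\|Tx\|\leq c_n\leq(1+\frac1n)\|Tx\|$. Therefore, for $n$ large, there is $S\in\mathcal U$ whose norm on $X_n$ is $\|Sx\|=c_n$. Then $S_Y$ is flat at $y=Sx/c_n$ along $S(H)$, which is one-dimensional in case (a) and a hyperplane in case (b). Finally, \eqref{eq:location} holds because $S\in\mathcal U$ and $c_n\geq\|T\|\geq1-\beta$. As in Lemma~\ref{lem:transfer}, this gives $\|y-y_0\|<\eps$.
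\end{proof}

\section{Some open problems}

The domain space in the proof of Theorem~\ref{thm:main} is not separable when $Y$ is infinite-dimensional, whereas Schachermayer's counterexample for $C[0,1]$ is defined on $L_1[0,1]$.

\begin{problem}
Let $Y$ be separable, and suppose that the norm attaining operators are dense in $\LL(X,Y)$ for every separable $X$. Does the conclusion of Theorem~\ref{thm:flat}(a) hold?
\end{problem}

The proof of Theorem~\ref{thm:algebras} depends on \eqref{eq:peak}, which may fail for other isometric preduals of $L_1(\mu)$ spaces.

\begin{problem}
Which isometric preduals of $L_1(\mu)$ spaces have property B?
\end{problem}

Our last problem is the separable case of a question of Mart\'{\i}n \cite{Mar}, for which Theorem~\ref{thm:flat}(a) may be useful.

\begin{problem}
Let $Y$ be a separable space with property B. Can every compact operator into $Y$ be approximated by compact norm attaining operators?
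\end{problem}

\end{document}
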